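\documentclass[a4paper]{amsart}

\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\EO}{\mathbb{E}_{\Omega}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\caG}{\mathcal{G}}
\newcommand{\caE}{\mathcal{E}}
\newcommand{\lone}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\tp}{^{\intercal}}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\brkt}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\absv}[1]{\vert #1\vert}
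\DeclareMathOperator{\Tr}{Tr}

\title{A Short Proof of the Functional CLT for Non-Hermitian Random Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60B20, 15B52}
\keywords{Linear statistics, central limit theorem, integration by parts}

\begin{document}

\begin{abstract}
Let $X$ be an $(N\times N)$ matrix with real or complex i.i.d.\ centered entries, let $f$ be analytic around its limiting spectrum, and let $A$ be deterministic and bounded. Erd\H{o}s and Ji proved that $\Tr f(X)A$ is asymptotically Gaussian in the sense of moments. We give a short, self-contained proof that needs neither Hermitization nor local laws and treats real and complex entries together. It yields the optimal error $O(N^{-1/2})$. We also correct the range of a cutoff parameter in the original statement.
\end{abstract}

\maketitle

\section{Introduction}

Sums over the eigenvalues of a large random matrix fluctuate far less than sums of independent variables. Let $X$ be an $(N\times N)$ matrix with independent, identically distributed (i.i.d.) centered entries of variance $1/N$, so that its eigenvalues fill the unit disk $\bbD$. If $f$ is analytic on a large enough disk, then $\Tr f(X)$ has Gaussian fluctuations without any normalization \cite{RS}. Erd\H{o}s and Ji \cite{EJ} extended this from the trace to the matrix $f(X)$ itself. For $f$ analytic near $\ol{\bbD}$ and a deterministic bounded matrix $A$, they showed that the moments of the centered \emph{functional statistics} $\Tr f(X)A$ are Gaussian up to $O(N^{-1/2+\epsilon})$, and they computed the mean and the covariance. The purpose of this paper is to prove their theorem by elementary means.

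The proof in \cite{EJ} approximates the resolvent of $X$ by a block of the resolvent of a $(2N\times2N)$ Hermitian matrix. It then relies on a singular value bound and on entrywise and averaged local laws from \cite{AEKN}, as well as on adaptations of a two-resolvent local law and a three-resolvent variance estimate from \cite{CES}. The higher order terms of a cumulant expansion are estimated case by case, and real matrices need a separate discussion.

We work directly with $R=(I-zX)^{-1}$ for $\absv{z}<1$, and the only a priori information we use is that $\norm{R}$ is bounded. The main observation is that $R$ is holomorphic in $X$. For this reason, differentiating $(RA)_{ba}$ or $\Tr RA$ in $X_{ab}$ produces only entries in position $(b,a)$, and never the entries $(a,a)$ and $(b,b)$ that occur for Hermitian matrices. If we integrate by parts once in $\Tr XRA=\sum_{a,b}X_{ab}(RA)_{ba}$, every error term thus contains two such entries, and the trivial inequality
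\begin{equation}\label{eq:HS}
\sum_{a,b}\absv{M_{ba}}^{2}\leq N\norm{M}^{2}
\end{equation}
shows that the total error is of order $N^{-1/2}$. This replaces the entrywise local law and the case analysis. The resulting recursion for moments supplies its own a priori bound, which replaces the averaged local law. The covariance solves a scalar linear equation that comes from the same integration by parts. Finally, we prove the bound on $\norm{R}$ by counting walks. Besides Gaussian integration by parts, the only result we quote in the proofs is the Efron--Stein inequality.

We end with the earlier work closest to ours. For $A=I$, see \cite{RS}, which also uses the non-Hermitian resolvent on an event where it is bounded, as well as \cite{NP} for polynomials and \cite{CES} for non-analytic test functions. Entries of $f(X)$ were studied in \cite{OR}. For bi-unitarily invariant matrices, a CLT for $\Tr f(X)A$ with the same form of covariance was proved in \cite{BGR} by Weingarten calculus. As for the methods, approximate integration by parts for resolvents goes back to \cite{KKP}, and we follow \cite{HK,EJ} in using it to derive a Wick recursion. Our version of it rests on Stein's exchangeable pairs \cite{St}. That norm bounds on derivatives can suffice for a random matrix CLT was shown by Chatterjee \cite{Ch}, for a class of smooth entry distributions and without identifying the variance. The linear bound on the norms of powers of $X$ is due to Bai and Yin \cite{BY}. We prove the high probability version that we need with an encoding of walks in the style of \cite{FK,Vu}.

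Section \ref{sec:model} contains the model and the main result, Theorem \ref{thm:main}. In Section \ref{sec:outline} we deduce it from a recursion for moments of resolvents. The recursion is proved in Section \ref{sec:Wick}, and its coefficients are computed in Section \ref{sec:traces}. Section \ref{sec:norm} deals with the norm of the resolvent.

\subsection{Notational conventions}
The open disk of radius $r$ around the origin is $\bbD_{r}$. For an $(N\times N)$ matrix $A$, we write $\norm{A}$ for the operator norm, $\ol{A}$ for the entrywise conjugate, $\brkt{A}=N^{-1}\Tr A$ and $\mathring{A}=A-\brkt{A}I$. The matrix $\Delta_{ab}$ has a one in position $(a,b)$ and zeros elsewhere. For an analytic function we write $f(\zeta)=\sum_{k\geq0}\wh{f}(k)\zeta^{k}$ and $f^{*}(\zeta)=\ol{f(\ol{\zeta})}$.

We always take $N$ large. The letter $D$ stands for an arbitrarily large fixed exponent, and an event has \emph{very high probability} if its complement has probability $O(N^{-D})$ for every $D$. Constants may depend on $D$, on the law of $\chi$ and the parameters $\delta,\kappa$ below, and on the number of factors in a product. They never depend on $N$, on matrix indices, on spectral parameters or on the deterministic matrices.

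\section{Model and results}\label{sec:model}

\begin{defn}\label{defn:X}
Let $\chi$ be a real or complex random variable with $\E\chi=0$, $\E\absv{\chi}^{2}=1$ and all moments finite, and set $\tau=\E\chi^{2}$. Let $X$ be the $(N\times N)$ matrix whose entries are independent copies of $N^{-1/2}\chi$.
\end{defn}

The real and complex cases of \cite{EJ} are $\tau=1$ and $\tau=0$. To define $f(X)$ we use the same event as they do. For $\delta,\kappa>0$, put $\rho=1+\delta/2$ and
\begin{equation}\label{eq:Omega}
\Omega_{\delta}(\kappa)=\Big\{\sup_{\absv{\zeta}\geq\rho}\norm{(X-\zeta)^{-1}}\leq\kappa^{-1}\Big\}.
\end{equation}
On this event the spectrum of $X$ lies in $\bbD_{\rho}$. We call $\kappa$ \emph{admissible} (for $\delta$) if $\Omega_{\delta}(\kappa)$ has very high probability.

\begin{lem}\label{lem:adm}
Let $\delta>0$. Then \textup{(i)} every $\kappa\leq\delta^{2}/(24+12\delta)$ is admissible, and \textup{(ii)} no $\kappa>\delta^{3/2}$ is admissible.
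\end{lem}

The limiting covariance is expressed through the bilinear forms
\[
c_{k}(A,B)=\brkt{AB\tp}+(k-1)\brkt{A}\brkt{B}=k\brkt{A}\brkt{B}+\brkt{\mathring{A}\mathring{B}\tp},\qquad k\geq1.
\]

\begin{thm}\label{thm:main}
Fix $n\in\N$, $\delta>0$ and an admissible $\kappa$. For $1\leq i\leq n$, let $A_{i}$ be a deterministic $(N\times N)$ matrix with $\norm{A_{i}}\leq1$, let $f_{i}$ be analytic on $\bbD_{1+\delta}$ with $\absv{f_{i}}\leq1$ on $\bbD_{1+\delta/2}$, and set
\[
L_{i}=\lone_{\Omega_{\delta}(\kappa)}\Tr f_{i}(X)A_{i}.
\]
Then for every fixed monomial $P$ in $n$ variables and their complex conjugates,
\begin{equation}\label{eq:main}
\E P(L_{1}-\E L_{1},\dots,L_{n}-\E L_{n})=\E P(\xi_{1},\dots,\xi_{n})+O(N^{-1/2}),
\end{equation}
where $(\xi_{i})$ is the centered complex Gaussian vector with
\begin{equation}\label{eq:cov}
\E\xi_{i}\ol{\xi_{j}}=\sum_{k\geq1}\wh{f}_{i}(k)\ol{\wh{f}_{j}(k)}\,c_{k}(A_{i},\ol{A_{j}}),\qquad
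\E\xi_{i}\xi_{j}=\sum_{k\geq1}\tau^{k}\wh{f}_{i}(k)\wh{f}_{j}(k)\,c_{k}(A_{i},A_{j}).
\end{equation}
Moreover,
\begin{equation}\label{eq:mean}
\E L_{i}=N\brkt{A_{i}}f_{i}(0)+\mu_{i}+O(N^{-1/2}),\qquad \mu_{i}=\brkt{A_{i}}\sum_{k\geq1}\tau^{k}\wh{f}_{i}(2k).
\end{equation}
\end{thm}

\begin{rem}
These are the formulas of \cite[Theorem 2.3]{EJ}. Indeed, by Parseval's identity,
\[
\E\xi_{i}\ol{\xi_{j}}=\frac{1}{\pi}\brkt{A_{i}}\ol{\brkt{A_{j}}}\brkt{f_{i}',f_{j}'}_{L^{2}(\bbD)}
+\brkt{\mathring{A}_{i}\mathring{A}_{j}^{*}}\frac{1}{2\pi}\int_{\partial\bbD}(f_{i}-f_{i}(0))\ol{(f_{j}-f_{j}(0))}\,\absv{\dd\zeta}.
\]
For $\tau=0$ we have $\E\xi_{i}\xi_{j}=0$ and $\mu_{i}=0$. For $\tau=1$, the covariance $\E\xi_{i}\xi_{j}$ is given by the last display with $(f_{j},A_{j})$ replaced by $(f_{j}^{*},\ol{A_{j}})$, and $\mu_{i}=\brkt{A_{i}}(\frac12f_{i}(1)+\frac12f_{i}(-1)-f_{i}(0))$. The error in \cite{EJ} is $O(N^{-1/2+\epsilon})$. Ours cannot be improved in general, since $\E(\Tr X)^{3}=N^{-1/2}\E\chi^{3}$.
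\end{rem}

\begin{rem}[The range of $\kappa$]
In \cite{EJ} the theorem is stated for all $\kappa\in(0,\delta/2)$, because Lemma 2.2 there asserts that these values are admissible. By Lemma \ref{lem:adm}(ii) this range is too large when $\delta<1/4$. Admissibility is also necessary for the conclusion. To see this, take $f=1$ and $A=I$, so that $L=N\lone_{\Omega}$ and $\xi=0$, where $\Omega=\Omega_{\delta}(\kappa)$. If \eqref{eq:main} and \eqref{eq:mean} hold even with errors $o(1)$, then $\PP[\Omega]\to1$ and
\[
(N\PP[\Omega])^{2p}\,\PP[\Omega^{c}]\leq\E\absv{L-\E L}^{2p}\to0\qquad\text{for every }p\in\N.
\]
Hence \emph{Theorem \ref{thm:main} covers every pair $(\delta,\kappa)$ for which the statement in \cite{EJ} is true}.

The exact threshold plays no role below, but it is known. Let $d(\zeta)$ be the left edge of the limiting singular value distribution of $X-\zeta$. For fixed $\zeta$ and $\epsilon>0$, \cite[Theorem 4.7]{AEKN} shows that with very high probability $X-\zeta$ has no singular value below $d(\zeta)-\epsilon$. By a finite net in $\zeta$, every $\kappa<\inf_{\absv{\zeta}\geq\rho}d(\zeta)$ is admissible, and clearly no $\kappa$ above this infimum is.
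\end{rem}

\subsection{Gaussian representation}
For $k\geq1$, let $\gamma_{k}$ and the entries of $\sqrt{N}G_{k}\in\C^{N\times N}$ be centered complex Gaussian variables with second absolute moment $1$ and second moment $\tau^{k}$, all independent. Since $\absv{\wh{f}_{i}(k)}\leq\rho^{-k}$, the series
\[
\xi_{i}=\sum_{k\geq1}\wh{f}_{i}(k)\Big(\Tr G_{k}A_{i}+\sqrt{k-1}\,\brkt{A_{i}}\gamma_{k}\Big)
\]
converges in $L^{2}$, and its covariances are \eqref{eq:cov}. Thus $(\xi_{i})$ exists, and its moments are $O(1)$.

\section{Outline of the proof}\label{sec:outline}

In Sections \ref{sec:outline}--\ref{sec:traces} we fix an admissible $\kappa$ and write
\[
\Omega=\Omega_{\delta}(\kappa),\qquad \EO[\,\cdot\,]=\E[\lone_{\Omega}\,\cdot\,],\qquad r=1/\rho,\qquad K=\rho/\kappa.
\]
To include complex conjugates, we allow resolvents of both $X$ and $\ol{X}$. For $1\leq j\leq m$, choose $X_{j}\in\{X,\ol{X}\}$, a point $z_{j}$ with $\absv{z_{j}}=r$ and a deterministic matrix $B_{j}$ with $\norm{B_{j}}\leq1$. Define
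\[
R_{j}=(I-z_{j}X_{j})^{-1},\qquad Y_{j}=\Tr(R_{j}-I)B_{j},\qquad
\theta_{ij}=N\E[(X_{i})_{11}(X_{j})_{11}],\qquad t_{ij}=\theta_{ij}z_{i}z_{j}.
\]
Note that $\theta_{ij}\in\{\tau,1,\ol{\tau}\}$, so that $\absv{t_{ij}}\leq r^{2}<1$. The matrix $\ol{X}$ also satisfies Definition \ref{defn:X} and gives the same event $\Omega$. In particular
\begin{equation}\label{eq:K}
\norm{R_{j}}\leq K\quad\text{on }\Omega,
\end{equation}
and in the proofs we may always assume that $X_{1}=X$.

The theorem follows from an approximate Wick recursion, which is proved in Section \ref{sec:Wick}.

\begin{prop}\label{prop:Wick}
Fix $m\geq1$. Let $F=Y_{2}\cdots Y_{m}$, and let $F^{(j)}$ be this product with $Y_{j}$ omitted. Then
\begin{equation}\label{eq:Wick}
\EO[Y_{1}F]=\brkt{B_{1}}\sum_{k\geq1}t_{11}^{k}\,\EO[F]+\sum_{j=2}^{m}\sum_{k\geq1}t_{1j}^{k}\,c_{k}(B_{1},B_{j})\,\EO[F^{(j)}]+O(N^{-1/2}).
\end{equation}
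\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\wt{L}_{i}=\lone_{\Omega}\Tr(f_{i}(X)-f_{i}(0)I)A_{i}$. A monomial in the $\wt{L}_{i}$ and their conjugates has the form $Z_{1}\cdots Z_{m}$, where
\[
Z_{j}=\lone_{\Omega}\Tr(g_{j}(X_{j})-g_{j}(0)I)B_{j}
\]
and each $(X_{j},g_{j},B_{j})$ equals $(X,f_{i},A_{i})$ or $(\ol{X},f_{i}^{*},\ol{A_{i}})$ for some $i$. Let $\Gamma_{j}$ be $\xi_{i}+\mu_{i}$ in the first case and its conjugate in the second. If $\nu$ is the uniform probability measure on the circle $\absv{z}=r$, then Cauchy's formula gives
\[
Z_{j}=\lone_{\Omega}\int g_{j}(1/z_{j})\,Y_{j}\,\dd\nu(z_{j}),\qquad \int g_{j}(1/z)z^{k}\,\dd\nu(z)=\wh{g}_{j}(k).
\]
We multiply \eqref{eq:Wick} by $\prod_{j}g_{j}(1/z_{j})$, which has modulus at most one, and integrate over all $z_{j}$. The result is
\begin{equation}\label{eq:WickZ}
\E[Z_{1}\cdots Z_{m}]=\alpha\,\E[Z_{2}\cdots Z_{m}]+\sum_{j=2}^{m}\beta_{j}\,\E\prod_{l\neq1,j}Z_{l}+O(N^{-1/2}),
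\end{equation}
with the bounded coefficients
\[
\alpha=\brkt{B_{1}}\sum_{k\geq1}\theta_{11}^{k}\wh{g}_{1}(2k),\qquad
\beta_{j}=\sum_{k\geq1}\theta_{1j}^{k}\wh{g}_{1}(k)\wh{g}_{j}(k)\,c_{k}(B_{1},B_{j}).
\]
By the definitions of $\xi_{i}$ and $\mu_{i}$, we have $\alpha=\E\Gamma_{1}$ and $\beta_{j}=\E[\Gamma_{1}\Gamma_{j}]-\E\Gamma_{1}\,\E\Gamma_{j}$. Gaussian integration by parts therefore shows that the $\Gamma_{j}$ satisfy \eqref{eq:WickZ} with no error term. By induction on $m$,
\[
\E[Z_{1}\cdots Z_{m}]=\E[\Gamma_{1}\cdots\Gamma_{m}]+O(N^{-1/2}).
\]
The case $m=1$ reads $\E\wt{L}_{i}=\mu_{i}+O(N^{-1/2})$. Expanding the products, we see that the joint moments of the $\wt{L}_{i}-\E\wt{L}_{i}$ agree with those of the $\xi_{i}$ up to $O(N^{-1/2})$. Finally,
\[
L_{i}=\wt{L}_{i}+f_{i}(0)\Tr A_{i}-\lone_{\Omega^{c}}f_{i}(0)\Tr A_{i},
\]
and the last term is $O(N^{-D})$ in every $L^{p}$ with $p<\infty$. This proves \eqref{eq:main} and \eqref{eq:mean}.
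\end{proof}

\section{Proof of Proposition \ref{prop:Wick}}\label{sec:Wick}

Let $\caG$ be the set of complex matrices that satisfy the bound in \eqref{eq:Omega}, so that $\Omega=\{X\in\caG\}$. We regard $R_{j}$, $Y_{j}$ and so on as functions of a complex matrix $X$, even if $\chi$ is real. For such a function $\phi$ and given indices $a,b$, we write
\[
\phi[w]=\phi(X+w\Delta_{ab}),\qquad \partial_{ab}\phi=(\tau\partial_{w}+\partial_{\ol{w}})\phi[w]\big\vert_{w=0}.
\]
Let $X\in\caG$ and $\absv{w}\leq w_{0}:=1/(2K)$. Put $w_{j}=w$ if $X_{j}=X$, and $w_{j}=\ol{w}$ otherwise. The formula for the inverse of a rank one perturbation gives
\begin{equation}\label{eq:rankone}
R_{j}[w]=R_{j}+s_{j}(w)R_{j}\Delta_{ab}R_{j},\qquad s_{j}(w)=\frac{z_{j}w_{j}}{1-z_{j}w_{j}(R_{j})_{ba}}.
\end{equation}
By \eqref{eq:K} the denominator has modulus at least $1/2$. Hence $\absv{s_{j}(w)}\leq2\absv{w}$, and the first and second derivatives of $s_{j}$ are $O(1)$. Since $X_{1}=X$, we also have
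\begin{equation}\label{eq:der}
z_{1}\partial_{ab}R_{j}=t_{1j}R_{j}\Delta_{ab}R_{j}.
\end{equation}

The next lemma lets us integrate by parts in the presence of the sharp cutoff $\lone_{\Omega}$.

\begin{lem}\label{lem:ibp}
Suppose that for every $X\in\caG$ the map $w\mapsto\phi[w]$ is $C^{2}$ on $\absv{w}\leq w_{0}$, with second derivatives bounded there by $\Lambda(X)$. Suppose also that its value and first derivatives at $w=0$ are bounded by a fixed power of $N$. Then
\[
\EO[X_{ab}\,\phi]=N^{-1}\EO[\partial_{ab}\phi]+O\big(N^{-3/2}\EO[\Lambda]+N^{-D}\big).
\]
\end{lem}

\begin{proof}
Let $x=X_{ab}$, let $x'$ be a copy of $x$ independent of $X$, and put $X'=X+(x'-x)\Delta_{ab}$. The pair $(X,X')$ is exchangeable. The event
\begin{equation}\label{eq:E}
\caE=\{X\in\caG,\ X'\in\caG,\ \absv{x-x'}\leq w_{0}\}
\end{equation}
is symmetric in $X$ and $X'$ and has very high probability. On $\Omega$, let $T$ be the first order Taylor polynomial of $\phi[w]$ at $0$, evaluated at $w=x'-x$. Averaging over $x'$ and using $\E x'=0$, we get $\EO[x'T]=N^{-1}\EO[\partial_{ab}\phi]$.

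By the polynomial bounds and the Cauchy--Schwarz inequality, replacing $\lone_{\Omega}$ by $\lone_{\caE}$ in $\EO[x\phi]$ and in $\EO[x'T]$ costs $O(N^{-D})$. Exchangeability gives $\E[\lone_{\caE}x\phi(X)]=\E[\lone_{\caE}x'\phi(X')]$. It remains to bound $\E[\lone_{\caE}x'(\phi(X')-T)]$.

On $\caE$, the second derivatives of $\phi$ along the segment from $X$ to $X'$ are bounded by a constant times the symmetric quantity $\lambda=\min\{\Lambda(X),\Lambda(X')\}$. Taylor's theorem, the inequality $\absv{x'}\absv{x-x'}^{2}\leq4(\absv{x}^{3}+\absv{x'}^{3})$ and exchangeability now yield
\[
\E\big[\lone_{\caE}\absv{x'}\absv{\phi(X')-T}\big]\leq C\,\E\big[\lone_{\caE}(\absv{x}^{3}+\absv{x'}^{3})\lambda\big]=2C\,\E\big[\lone_{\caE}\absv{x'}^{3}\lambda\big]\leq2C\,\E\absv{x'}^{3}\,\EO[\Lambda].
\]
Since $\E\absv{x'}^{3}=O(N^{-3/2})$, the lemma follows.
\end{proof}

For random variables $u$ and $v$, we write $u\approx v$ if $\EO\absv{u-v}^{2}=O(N^{-1})$. Among variables that are $O(1)$ on $\Omega$, this relation respects sums and products. The following proposition, proved in Section \ref{sec:traces}, identifies the coefficients in \eqref{eq:Wick}.

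\begin{prop}\label{prop:traces}
Let $A$ and $B$ be deterministic with norm at most one, let $1\leq j\leq m$, and put $S=R_{j}\tp$ and $t=t_{1j}$. Then
\[
\brkt{R_{1}AS}\approx\frac{\brkt{A}}{1-t},\qquad
\brkt{R_{1}ASBS}\approx\frac{\brkt{AB}}{1-t}+\frac{t\brkt{A}\brkt{B}}{(1-t)^{2}}.
\]
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:Wick}]
Since $R_{1}-I=z_{1}XR_{1}$, we have
\[
Y_{1}F=z_{1}\sum_{a,b}X_{ab}\phi_{ab},\qquad \phi_{ab}=(R_{1}B_{1})_{ba}F.
\]
By \eqref{eq:rankone}, the dependence of $\phi_{ab}$ on the entry $(a,b)$ is explicit:
\begin{equation}\label{eq:phi}
\phi_{ab}[w]=(R_{1}B_{1})_{ba}\big(1+s_{1}(w)(R_{1})_{ba}\big)\prod_{j=2}^{m}\big(Y_{j}+s_{j}(w)(R_{j}B_{j}R_{j})_{ba}\big).
\end{equation}
Set
\[
h_{ab}=\absv{(R_{1}B_{1})_{ba}}+\absv{(R_{1})_{ba}}+\sum_{j=2}^{m}\absv{(R_{j}B_{j}R_{j})_{ba}},\qquad H=1+\sum_{j=2}^{m}\absv{Y_{j}}.
\]
On $\Omega$ we have $H=O(N)$ and $h_{ab}=O(1)$, and \eqref{eq:HS} gives $\sum_{a,b}h_{ab}^{2}=O(N)$. When \eqref{eq:phi} is multiplied out, every term that depends on $w$ contains at least two entries bounded by $h_{ab}$. So Lemma \ref{lem:ibp} applies with $\Lambda=Ch_{ab}^{2}H^{m-1}$, and the errors sum to $O(N^{-1/2}\EO H^{m-1})$. We compute the main terms from \eqref{eq:der} and the identity $N^{-1}\sum_{a,b}U_{ba}V_{ba}=\brkt{UV\tp}$, and obtain
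\begin{equation}\label{eq:rec}
\begin{split}
\EO[Y_{1}F]={}&t_{11}\EO\big[\brkt{R_{1}B_{1}R_{1}\tp}F\big]+\sum_{j=2}^{m}t_{1j}\EO\big[\brkt{R_{1}B_{1}R_{j}\tp B_{j}\tp R_{j}\tp}F^{(j)}\big]\\
&+O\big(N^{-1/2}\EO H^{m-1}\big).
\end{split}
\end{equation}

This identity bounds all moments. Let $Y$ be any variable of the form $Y_{j}$, and note that $\ol{Y}$ has the same form. Apply \eqref{eq:rec} with $m$ even, half of the factors equal to $Y$ and the other half equal to $\ol{Y}$. The normalized traces are $O(1)$ on $\Omega$, so
\[
\EO\absv{Y}^{m}\leq C\,\EO(1+\absv{Y})^{m-1}\leq C'+\tfrac12\EO\absv{Y}^{m}.
\]
The left-hand side is finite because $Y=O(N)$ on $\Omega$. Hence it is $O(1)$, for every even $m$.

It follows that the error in \eqref{eq:rec} is $O(N^{-1/2})$. By the Cauchy--Schwarz inequality, it also costs only $O(N^{-1/2})$ to replace the normalized traces by their values from Proposition \ref{prop:traces}. Since $t/(1-t)=\sum_{k\geq1}t^{k}$ and $t^{2}/(1-t)^{2}=\sum_{k\geq1}(k-1)t^{k}$, this gives \eqref{eq:Wick}.
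\end{proof}

\section{Proof of Proposition \ref{prop:traces}}\label{sec:traces}

A \emph{word} is a product of a bounded number of factors, each of which is a resolvent $R_{j}$, a transposed resolvent $R_{j}\tp$, or a deterministic matrix of norm at most one. Words have norm $O(1)$ on $\Omega$.

\begin{lem}\label{lem:loop}
For every word $W$,
\begin{equation}\label{eq:loop}
\brkt{R_{1}W}\approx\brkt{W}+\sum_{W=UR_{j}\tp V}t_{1j}\brkt{R_{1}UR_{j}\tp}\brkt{R_{j}\tp V},
\end{equation}
where the sum has one term for each occurrence of a transposed resolvent in $W$.
\end{lem}

\begin{proof}
We first show that normalized traces of words concentrate. Let $g(X)=\lone_{\Omega}\brkt{W}$, and let $X'$ be $X$ with the entry $(a,b)$ resampled, as in the proof of Lemma \ref{lem:ibp}. On the event \eqref{eq:E}, formula \eqref{eq:rankone} shows that resampling changes each factor of $W$ by a matrix of rank at most one and norm $O(\absv{x-x'})$. So $g$ changes by $O(\absv{x-x'}/N)$ there. As $g$ is bounded, $\E\absv{g(X)-g(X')}^{2}=O(N^{-3})$. The Efron--Stein inequality \cite{ES,Ste} now gives
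\[
\E\absv{g-\E g}^{2}\leq\frac12\sum_{a,b}\E\absv{g(X)-g(X')}^{2}=O(N^{-1}),
\]
and thus $\brkt{W}\approx\EO\brkt{W}$. Both sides of \eqref{eq:loop} are polynomials in such traces. It therefore suffices to show that their $\EO$-expectations differ by $O(N^{-1/2})$.

We have $\brkt{R_{1}W}-\brkt{W}=z_{1}N^{-1}\sum_{a,b}X_{ab}(R_{1}W)_{ba}$. By \eqref{eq:rankone}, Lemma \ref{lem:ibp} applies to $(R_{1}W)_{ba}$ with $\Lambda=O(1)$, so that
\[
\EO\big[\brkt{R_{1}W}-\brkt{W}\big]=N^{-2}\sum_{a,b}\EO\big[z_{1}\partial_{ab}(R_{1}W)_{ba}\big]+O(N^{-1/2}).
\]
We use the product rule and \eqref{eq:der}. If the derivative hits an untransposed resolvent, we get a bounded multiple of $(P\Delta_{ab}Q)_{ba}=P_{ba}Q_{ba}$ for two words $P$ and $Q$. This contributes $O(N^{-1})$ by \eqref{eq:HS}. If it hits the factor $R_{j}\tp$ in $W=UR_{j}\tp V$, we get
\[
t_{1j}(R_{1}UR_{j}\tp\Delta_{ba}R_{j}\tp V)_{ba}=t_{1j}(R_{1}UR_{j}\tp)_{bb}(R_{j}\tp V)_{aa}.
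\]
The average of this over $a$ and $b$ is the corresponding term of \eqref{eq:loop}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:traces}]
In a word without transposed resolvents, \eqref{eq:loop} and the cyclicity of the trace allow us to replace the resolvents by $I$, one at a time. By transposition, the same holds for a word in which all resolvents are transposed. Hence
\[
\brkt{S}\approx1,\qquad\brkt{AS}\approx\brkt{A},\qquad\brkt{SBS}\approx\brkt{B},\qquad\brkt{ASBS}\approx\brkt{AB}.
\]
With these values, \eqref{eq:loop} for $W=AS$ and for $W=ASBS$ becomes
\begin{align*}
\brkt{R_{1}AS}&\approx\brkt{A}+t\brkt{R_{1}AS},\\
\brkt{R_{1}ASBS}&\approx\brkt{AB}+t\brkt{R_{1}AS}\brkt{B}+t\brkt{R_{1}ASBS}.
\end{align*}
Since $\absv{1-t}\geq1-r^{2}$, we can solve these two equations in turn.
\end{proof}

\section{Proof of Lemma \ref{lem:adm}}\label{sec:norm}

The proof of Theorem \ref{thm:main} is complete, and it remains to decide which $\kappa$ are admissible. Part (i) of the lemma rests on the following form of the bound of Bai and Yin \cite{BY}.

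\begin{lem}\label{lem:power}
For each fixed $m\in\N$, we have $\norm{X^{m}}\leq3(m+1)$ with very high probability.
\end{lem}

\begin{proof}
Let $\wt{X}_{ab}$ be $X_{ab}\lone\{\absv{X_{ab}}\leq N^{-1/4}\}$ minus its mean, which is $O(N^{-D})$. With very high probability no entry is truncated, and then $\norm{X^{m}-\wt{X}^{m}}\leq1$. Put
\[
q=2N^{-1/4},\qquad p=\lceil\log^{2}N\rceil,\qquad \ell=2mp,
\]
so that $\E\absv{\wt{X}_{ab}}^{k}\leq N^{-1}q^{k-2}$ for $k\geq2$.

We expand $\E\Tr(\wt{X}^{m}(\wt{X}^{*})^{m})^{p}$ as a sum over closed walks of length $\ell$ in $\{1,\dots,N\}$. A walk consists of $2p$ \emph{runs} of $m$ steps, alternately forward and backward. A step from $a$ to $b$ uses the ordered edge $(a,b)$ in a forward run and $(b,a)$ in a backward run. Only walks that use each of their edges at least twice contribute. A step has type $\mathsf{U}$ if it reaches a vertex for the first time, and the edges of these steps form a tree. A step has type $\mathsf{D}$ if it is the second use of a tree edge. All other steps are \emph{exceptional}.

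A walk with $v$ vertices has $s=\ell-2(v-1)$ exceptional steps and $e\geq v-1$ edges. Since $N^{-1}\leq q^{2}$, it contributes at most $N^{-e}q^{\ell-2e}\leq N^{1-v}q^{s}$. We rename the vertices $1,\dots,v$ in order of appearance, and let $\mathcal{N}_{s}$ count the renamed walks with $s$ exceptional steps. Each arises from at most $N^{v}$ walks, so
\begin{equation}\label{eq:walks}
\E\norm{\wt{X}^{m}}^{2p}\leq N\sum_{s\geq0}\mathcal{N}_{s}\,q^{s}.
\end{equation}

To bound $\mathcal{N}_{s}$, we record three pieces of data.
\begin{enumerate}
\item The positions of the exceptional steps. There are at most $\ell^{s}$ choices.
\item The types of the other steps. Within a run, $\mathsf{U}$ is never directly followed by $\mathsf{D}$, because the only edge used so far at the new vertex has the wrong orientation. The exceptional steps cut the runs into $2p+s$ possibly empty pieces, each of the form $\mathsf{D}\cdots\mathsf{D}\mathsf{U}\cdots\mathsf{U}$. So there are at most $(m+1)^{2p+s}$ choices.
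\item Two vertices for each of the $s+1$ possibly empty \emph{stretches} into which the exceptional steps cut the whole walk. If $T$ is the tree built before the stretch, these are the initial vertex $u\in T$ of the stretch and the last vertex $u'\in T$ that it visits. There are at most $\ell^{2s+2}$ choices.
\end{enumerate}
These data determine the renamed walk, step by step. An exceptional step ends at the initial vertex of the next stretch, and a $\mathsf{U}$ step ends at the next unused name. During a stretch the walk moves on the growing tree. Thus any edge outside $T$ that leads from the current vertex away from $T$ has already been crossed out and back, and cannot be used by a $\mathsf{D}$ step. Consequently a $\mathsf{D}$ step from a vertex outside $T$ goes towards $T$, and a $\mathsf{D}$ step from a vertex of $T$ stays in $T$. The steps of the latter kind form a walk in $T$ from $u$ to $u'$ that repeats no edge, so they follow the unique path between these vertices.

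Since $m+1\leq\ell$, we conclude that $\mathcal{N}_{s}\leq(m+1)^{2p}\ell^{4s+2}$. As $q\ell^{4}\leq1/2$, the right-hand side of \eqref{eq:walks} is at most $2N\ell^{2}(m+1)^{2p}$. Markov's inequality gives $\PP[\norm{\wt{X}^{m}}>2(m+1)]\leq2N\ell^{2}4^{-p}=O(N^{-D})$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:adm}]
(i) With $r=1/\rho$, choose $m$ such that $3(m+1)r^{m}\leq1/2$. With very high probability, $\norm{X^{k}}\leq3(k+1)$ for all $k\leq m$. On this event, for all $\absv{\zeta}\geq\rho$,
\[
\norm{(\zeta-X)^{-1}}=\Big\Vert\zeta^{-1}\big(I-(X/\zeta)^{m}\big)^{-1}\sum_{k=0}^{m-1}(X/\zeta)^{k}\Big\Vert\leq\frac{6r}{(1-r)^{2}}=\frac{24+12\delta}{\delta^{2}}.
\]

(ii) Let $\kappa$ be admissible, so that Sections \ref{sec:outline}--\ref{sec:traces} apply. Take $R=R_{1}=(I-rX)^{-1}$ and $R_{2}=\ol{R}$, so that $S=R_{2}\tp=R^{*}$ and $t=t_{12}=r^{2}$. Proposition \ref{prop:traces} gives $\brkt{RS}\approx(1-t)^{-1}$ and $\brkt{SRS}\approx(1-t)^{-2}$. Lemma \ref{lem:loop} with $W=SRS$ gives
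\[
(1-t)\brkt{RSRS}\approx\brkt{SRS}+t\brkt{RS}\brkt{SRS}\approx(1-t)^{-3}.
\]
On $\Omega$ we have $\brkt{RSRS}\leq K^{2}\brkt{RS}$. Letting $N\to\infty$, we find $(1-t)^{-3}\leq K^{2}=\rho^{2}/\kappa^{2}$. Since $\rho^{2}-1\leq\delta\rho$, this implies $\kappa^{2}\leq(\rho^{2}-1)^{3}\rho^{-4}\leq\delta^{3}$.
\end{proof}

\end{document}
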